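\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem-non}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bX}{\overline X}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

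\begin{document}
\title{Tautological Hodge modules of toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the order filtration on the tautological system of a toroidal spherical variety to be a Hodge filtration. For normal homogeneous GKZ-systems this yields the exact range of parameters in the theorem of Reichelt and Sevenheck. A vanishing theorem for logarithmic polyvector fields extends their result to non-abelian groups, in particular to toroidal compactifications of reductive groups and of symmetric spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A GKZ-system \cite{GKZ} is built from a representation of a torus, an orbit closure and a parameter $\beta$. If the orbit closure is a cone, the system is regular holonomic, and Reichelt \cite{Rei} showed that it often underlies a mixed Hodge module. The main theorem of Reichelt and Sevenheck \cite[Theorem 5.35]{RS} identifies the Hodge filtration. If the cone is normal, $\beta$ lies in a certain half-open polytope $\mathfrak A$, and its homogeneity component $\beta_0$ lies in $(-1,0]$, then the Hodge filtration is a shift of the filtration by the order of differential operators.

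Replacing the torus by another group leads to \emph{tautological systems} \cite{Hot,LY}. These include Kapranov's hypergeometric systems on reductive groups \cite{Kap,FL} and the period equations of Calabi--Yau hypersurfaces in many non-toric varieties. For flag varieties, Hodge module structures were constructed in \cite{GRSSW}. That paper names the identification of the Hodge filtration as the first step towards applications in mirror symmetry; see also \cite[Remark 4.12]{GRSW}. We study this problem for a class of varieties containing toric varieties, flag varieties and wonderful compactifications.

We now state the results. Let $G$ be a connected reductive group with Lie algebra $\g$. Let $W$ be a representation with coordinates $w_0,\dots,w_n$, and let $V$ be its dual, with coordinates $\lambda_0,\dots,\lambda_n$. We assume that a central element $e\in\g$ acts on $W$ as the identity. If $\xi\in\g$ acts by the matrix $(\xi_{ij})$, we put $\xi_W=\sum\xi_{ij}w_j\partial_{w_i}$ and $E_\xi=\sum\xi_{ij}\lambda_i\partial_{\lambda_j}$. Let $X\subset W$ be the closure of an orbit $O$. We regard its ideal $I_X$ as a set of operators on $V$ by setting $w_i=\partial_{\lambda_i}$. For a character $\beta$ of $\g$ we write $\beta_0=\beta(e)$ and
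\[
\cM_X^\beta=\cD_V\big/\cD_V\big(I_X,\ (E_\xi-\beta(\xi))_{\xi\in\g}\big).
\]
This cyclic module carries the order filtration $F^{ord}_\bullet$. Throughout the paper we make two assumptions.
\begin{enumerate}
\item[(A1)] The cone $X$ is normal of dimension $d+1\ge2$, and $\bX=\PP(X)$ is a toroidal spherical variety (see section \ref{ss:tor}).
\item[(A2)] There is a non-zero multivalued volume form $\omega_\beta$ on $O$ with $\Lie_{\xi_W}\omega_\beta=-\beta(\xi)\,\omega_\beta$ for all $\xi\in\g$.
\end{enumerate}
The second assumption only excludes the case where the Fourier--Laplace transform of $\cM^\beta_X$ vanishes on $O$.

Let $X_1,\dots,X_l$ be the $G$-stable prime divisors of $X$. Denote by $a_j(\beta)-1$ the order of $\omega_\beta$ along $X_j$, which is a complex number, and put
\[
\fP_X=\{\beta\mid a_j(\beta)\in[0,1]\text{ for }j=1,\dots,l\}.
\]
For a normal homogeneous GKZ-system both assumptions hold for every $\beta$. In this case $\omega_\beta=t^{-\beta}dt/t$ and $a_j(\beta)=-\langle n_j,\beta\rangle$, where the $n_j$ are the primitive inner facet normals of the weight cone. The set $\mathfrak A$ of \cite{RS} is given by $a_j(\beta)\in[0,1)$, so $\fP_X$ is its closure.

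Write $\cL=\cO_{\bX}(1)$, and let $\cT$ be the logarithmic tangent bundle of $\bX$. Varieties of \emph{wavefront type} are introduced in Definition \ref{def:wf}. They include all toroidal compactifications of reductive groups, of symmetric spaces, of horospherical spaces and, more generally, of horosymmetric spaces.

\begin{theorem-non}[Theorem \ref{thm:main} below]
The filtered module $(\cM^\beta_X,F^{ord}_\bullet)$ underlies a complex mixed Hodge module if and only if $\beta\in\fP_X$ and
\[
H^q\big(\bX,\textstyle\bigwedge^q\cT\otimes\cL^k\big)=0\qquad\text{for all }q\ge1\text{ and all integers }k>\beta_0 .
\]
The second condition follows from the first if $G$ is a torus, or if $\bX$ is of wavefront type and $\beta_0\ge-1$.
\end{theorem-non}

For GKZ-systems the conclusion of \cite{RS} therefore holds exactly on the closed polytope. For non-abelian groups the bound $\beta_0\ge-1$ includes the Calabi--Yau case, and the example in section \ref{sec:ex} shows that it cannot be lowered. When the cohomological condition fails, these groups give the missing generators of the Hodge filtration, which can still be recovered from the order filtration (Proposition \ref{prop:image} and Corollary \ref{cor:sat}).

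The main new ingredient, proved in section \ref{sec:van}, is the following.

\begin{theorem-non}[Theorem \ref{thm:van} below]
Let $Y$ be a smooth projective toroidal variety of wavefront type, and let $\cN$ be a globally generated line bundle on $Y$. Then $H^q(Y,\bigwedge^q\cT\otimes\cN)=0$ for all $q\ge1$.
\end{theorem-non}

These are logarithmic Dolbeault groups in the middle degree, one step outside the range of the Akizuki--Nakano theorem. Bott vanishing, which would settle the matter, fails already for quadrics \cite{Sno}. The case $q=1$, $\cN=\cO_Y$ is contained in \cite[Theorem 4.1]{Kno}, and vanishing in a different range of degrees is proved in \cite{Bri}. We use that harmonic forms of middle degree are primitive. This bounds the highest weights that can occur, and the remaining ones are excluded orbit by orbit. The wavefront hypothesis enters only in this last step. We have not been able to decide whether it can be dropped.

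Section \ref{sec:int} contains the Hodge theory. As in \cite{RS} and \cite{GRSSW}, we realize $\cM_X^\beta$ as a direct image from the complement of the universal hyperplane section. We compute its filtration by Griffiths' method of pole orders. The proof of necessity uses the description of the Fourier--Laplace transform by vanishing cycles due to Chen and Dirks \cite{CD}. For rational $\beta\in\mathfrak A$, their results (see also \cite{TSa}) together with \cite[Section 4]{RS} already remove the condition on $\beta_0$ in the toric case. Some boundary points of $\mathfrak A$ are reached in \cite[Section 5.10]{RS} by duality when $X$ is Gorenstein.

We end the introduction with our conventions. We call a filtered left $\cD$-module \emph{Hodge} if it underlies a complex mixed Hodge module, that is, if it is a direct summand of a filtered module underlying a real one, as in \cite{RS}. This property is invariant under shifts of the filtration. We use the following facts from \cite{Sa88,Sa90} about a Hodge module $(M,F)$.
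\begin{enumerate}
\item[(H1)] Projective direct images are strict and commute with $\gr^F\DR$. The module $\gr^FM$ is Cohen--Macaulay, of dimension equal to that of the underlying variety.
\item[(H2)] The $V$-filtration along a smooth divisor $\{t=0\}$ is indexed by real numbers, with $\partial_tt-\alpha$ nilpotent on $\gr_V^\alpha M$. Each $(\gr^\alpha_VM,F)$ is Hodge. The map $t:F_pV^\alpha M\to F_pV^{\alpha+1}M$ is bijective for $\alpha>0$, and $\partial_t:F_p\gr_V^{\alpha+1}M\to F_{p+1}\gr_V^\alpha M$ is bijective for $\alpha<0$.
\item[(H3)] If $M$ is supported on a smooth subvariety $\{y_1=\dots=y_r=0\}$, then $M/\sum\partial_{y_i}M$ with the quotient filtration is Hodge.
\item[(H4)] The extensions $j_+$ and $j_\dag$ across a divisor preserve Hodge modules and commute with external products. For a smooth divisor $\{t=0\}$ one has $F_pj_+M=\sum_i\partial_t^i(V^0j_+M\cap j_*F_{p-i}M)$. In one variable, $\cD/\cD(\partial_tt-a)$ with its order filtration is the $+$-extension of $\cO_{\C^*}t^{a}$ for $a\in[0,1)$, and the $\dag$-extension for $a\in(0,1]$ (see \cite[Section 4.3]{RS}).
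\end{enumerate}

\section{A guiding example}\label{sec:ex}

Let $G=SL_2\times SL_2\times\C^*$ act on $W=\operatorname{Sym}^2(\operatorname{Mat}_2)$, and let $X\cong\operatorname{Mat}_2/\{\pm1\}$ be the Veronese cone. Then $\bX=\PP^3$ is the wonderful compactification of $PGL_2$, its boundary is the quadric $\{\det=0\}$, and $\cL=\cO(2)$. The forms in (A2) are $\det(x)^{a-1}dx$, and they have $\beta_0=-1-a$. A point of $V$ is a quadratic form $f$ on $\operatorname{Mat}_2$, and $\cM^\beta_X$ governs the integrals of $\det^{a-1}f^{-1-a}$ over cycles in $\PP^3$. The set $\fP_X$ is the interval $0\le a\le1$.

The bundle $\cT$ is the kernel of the map $\cO(1)^4\to\cO(2)$ given by the partial derivatives of $\det$. Hence $\cT\cong\Omega^1_{\PP^3}(2)$, and
\[
H^q\big(\bX,\textstyle\bigwedge^q\cT\otimes\cL^k\big)=H^q\big(\PP^3,\Omega^q(2q+2k)\big).
\]
For $q\ge1$ and $k\ge-1$ this group vanishes, except that it is one-dimensional for $(q,k)=(1,-1)$.

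The main theorem thus says that the order filtration is Hodge for $\beta_0=-1$ and for no other parameter. For $-2\le\beta_0<-1$ we still have $\beta\in\fP_X$, but the lowest step of the Hodge filtration needs two generators. So the bound $\beta_0\ge-1$ is optimal.

\section{Toroidal varieties and twisted volume forms}

In this section we collect the geometric facts needed later. A general reference is \cite[Sections 29 and 30]{Tim}.

\subsection{Local structure}\label{ss:tor}

A normal $G$-variety is \emph{spherical} if a Borel subgroup $B$ has an open orbit on it. Its \emph{colors} are the $B$-stable prime divisors that are not $G$-stable. It is \emph{toroidal} if no color contains a $G$-orbit. The local structure theorem \cite[Theorem 29.1]{Tim} then provides a parabolic subgroup $P=P^uL\supset B$ that stabilizes all colors, and a $P$-equivariant isomorphism of their complement with $P^u\times S$. Here $S$ is a toric variety under a quotient torus of $L$, and it meets each $G$-orbit in one torus orbit. We fix a maximal torus $T\subset B\cap L$.

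It follows that the vector fields on $\bX$ tangent to the boundary form a vector bundle $\cT$, which is generated by $\g$. A smooth projective subdivision of the fan of $S$ gives a toroidal resolution $\pi:Y\to\bX$ with $R\pi_*\cO_Y=\cO_{\bX}$. The boundary $D=\sum D_i$ of $Y$ has simple normal crossings, and $\cT_Y(-\log D)=\pi^*\cT$. We denote this bundle by $\cT$ as well.

On $P^u\times S$ the bundle $\cT$ has a frame coming from the Lie algebra of $P$. These vector fields are tangent to every color. Taking their determinant, we get
\begin{equation}\label{eq:colors}
\det\cT\sim\sum_Cm_C\,C\qquad\text{with }m_C>0\text{ for every color }C.
\end{equation}

\begin{lemma}\label{lem:ample}
There is a divisor $\Gamma=\sum h_iD_i$ on $Y$, with all $h_i>0$, such that $\det\cT+\varepsilon\Gamma$ is ample for all small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Choose an effective $B$-stable ample divisor $H=\sum h_CC+\sum h_iD_i$. After replacing $H$ by $mH+D$ with $m\gg0$, all $h_i$ are positive. Each color is base point free, because the intersection of its $G$-translates contains no orbit. Hence $\det\cT+\varepsilon\Gamma\sim\varepsilon H+\sum(m_C-\varepsilon h_C)C$ is ample for small $\varepsilon$.
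\end{proof}

\subsection{Exponents}

Let $\sigma$ be a cone of the fan of $\bX$. Over $P^u\times S_\sigma$ the bundle $\cL$ is trivialized by a $P$-eigensection $s$. As $\omega_\beta$ is an eigenvector for the Lie algebra of $P$, it is a constant multiple of
\[
s^{-\beta_0}\,t^c\ \frac{ds}s\wedge du\wedge\frac{dt}t .
\]
Here $du$ and $dt/t$ are invariant volume forms on $P^u$ and on the torus, and $c$ is a complex exponent. If $D_i$ corresponds to a primitive vector $v_i\in\sigma$, then $\omega_\beta$ has order $a_i-1$ along $D_i$, where $a_i=\langle c,v_i\rangle$. For the non-exceptional $D_i$ these are the numbers $a_j(\beta)$.

For a general linear form $f$ on $W$, the form $f^{\beta_0}\iota_{e_W}\omega_\beta$ descends to a multivalued section of $\det\cT^{-1}$ on $Y$ with constant multipliers. Its divisor is $\sum a_iD_i+\beta_0\operatorname{div}f$. Therefore
\begin{equation}\label{eq:class}
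c_1(\cT)+\sum a_i[D_i]=-\beta_0\,c_1(\pi^*\cL)\qquad\text{in }H^2(Y,\C).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\beta\in\fP_X$.
\begin{enumerate}
\item All $a_i$ are real and non-negative. Put $e_i=\max(\lceil a_i\rceil-1,0)$ and $E=\sum e_iD_i$. Then $R\pi_*\cO_Y(E)=\cO_{\bX}$.
\item The number $\beta_0$ is real and $\beta_0\le0$. If $\beta_0=0$, then $G$ acts on $X$ through a torus and $\beta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each $v_i\in\sigma$ is a non-negative combination of the ray generators of $\sigma$, so $a_i\ge0$. The divisor $E$ is effective, and it is exceptional because $a_j(\beta)\le1$. Thus $\pi_*\cO(E)=\cO_{\bX}$.

For small $\varepsilon>0$ we have $e_i=\lfloor(1-\varepsilon)a_i\rfloor$. So for an integral weight $m$, the inequality $\langle m,v_i\rangle+e_i<0$ is equivalent to $\langle m+(1-\varepsilon)c,v_i\rangle<0$. By \cite[Theorem 9.1.3]{CLS}, the weight $m$ part of $R^j\pi_*\cO(E)$ over $S_\sigma$ is the reduced cohomology $\widetilde H^{j-1}$ of the subcomplex spanned by these $v_i$. This subcomplex is a deformation retract of the convex set $\{v\in\sigma\mid\langle m+(1-\varepsilon)c,v\rangle<0\}$. Hence the higher direct images vanish.

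2. Intersect \eqref{eq:class} with $c_1(\pi^*\cL)^{d-1}$ and use \eqref{eq:colors}. This gives $\beta_0\le0$, with equality only if there are no colors and all $a_j(\beta)$ vanish. In that case $\bX=P^u\times S$ is projective, so $P=G$ and $G$ acts through a torus. The equations $\langle n_j,\beta\rangle=0$ then give $\beta=0$.
\end{proof}

In geometric terms, $\beta\in\fP_X$ means that $\Delta=\sum(1-a_j(\beta))X_j$ is an effective real divisor and that the pair $(X,\Delta)$ is log canonical.

\section{Cohomology of logarithmic polyvector fields}\label{sec:van}

The goal of this section is Theorem \ref{thm:van}. We first bound the highest weights occurring in the cohomology, and then show that no weight within the bound can occur.

\subsection{A bound for highest weights}

Choose a maximal compact subgroup $K\subset G$ such that $T\cap K$ is a maximal torus of $K$. Fix an invariant scalar product on $\mathfrak s=\sqrt{-1}\,\mathfrak k$, and use it to view real weights and real cocharacters as elements of $\mathfrak t\cap\mathfrak s$. We write $\xi^+$ for the dominant element in the $K$-orbit of $\xi\in\mathfrak s$. As usual $2\rho$ is the sum of the positive roots, and $U_\nu$ is the simple module of highest weight $\nu$.

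For a linearized $\mathbb Q$-line bundle $\cA$ on a smooth projective $G$-variety $Y$, put
\[
h_\cA(\kappa)=\max_{y\in Y^T}\ (\text{weight of }\cA_y,\ \kappa).
\]
This function is convex and Weyl group invariant in $\kappa$, and subadditive in $\cA$. If $\cA$ is a globally generated line bundle, then $h_\cA(\kappa)$ is the largest eigenvalue of $\kappa$ on $H^0(Y,\cA)$.

The next result does not require $Y$ to be spherical.

\begin{proposition}\label{prop:bound}
Let $Y$ be a smooth projective $G$-variety of dimension $d$ with a $G$-stable simple normal crossing divisor $D=\sum D_i$. Let $\cA$ be a linearized line bundle, and suppose that $\cA'=\cA+\sum\varepsilon_iD_i$ is ample for some rational numbers $0<\varepsilon_i<1$. If $U_\nu$ occurs in $H^q(Y,\Omega^{d-q}_Y(\log D)\otimes\cA)$, then
\[
(\nu+2\rho,\kappa)\le h_{\cA'}(\kappa)
\]
for every dominant $\kappa$ that is fixed by the stabilizer of $\nu$ in the Weyl group.
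\end{proposition}

\begin{proof}
\emph{Step 1: harmonic forms.} Choose $m$ such that all $m\varepsilon_i$ are integers and $m\cA'$ is very ample. Give $Y$ the orbifold structure with charts $z_i=u_i^m$, where $z_i$ is a local equation of $D_i$. Then $\cA'$ is an orbifold line bundle. Since $1\le m\varepsilon_i\le m-1$, the sheaf of invariant holomorphic $p$-forms with values in $\cA'$ is $\Omega^p_Y(\log D)\otimes\cA$. The vector fields of $\mathfrak k$ are tangent to $D$, so they lift to the charts.

Take the $m$-th root of a $K$-invariant Fubini--Study metric on $m\cA'$. Multiply it by $\exp(-\delta\sum|s_i|^{2/m})$, where $|s_i|$ is a $K$-invariant norm of the canonical section of $\cO(D_i)$. In the charts the Fubini--Study form is semi-positive. Its kernel at a point is spanned by the $\partial_{u_i}$ with $u_i=0$, and the complex Hessian of $\sum|s_i|^{2/m}$ is positive on this kernel. So for small $\delta>0$ the curvature is positive, and we take it as K\"ahler form. By Hodge theory on orbifolds \cite{Bai}, our cohomology group is isomorphic, as a $\mathfrak k$-module, to the space of harmonic $\cA'$-valued forms of type $(d-q,q)$.

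Let $\nabla$ be the Chern connection. In total degree $d$ the Akizuki--Nakano identity reads $\Delta''=\Delta'$. Hence every such harmonic form $\phi$ satisfies $\nabla\phi=0$. Then also $\nabla^2\phi=0$, which says that $\phi$ is primitive. Consequently the wedge pairing of two harmonic forms is $\{\phi,\psi\}=c_q\langle\phi,\psi\rangle\,\mathrm{vol}$ at every point, with a constant $c_q\neq0$.

\emph{Step 2: the moment map.} For $\xi\in\mathfrak s$, the element $\sqrt{-1}\,\xi\in\mathfrak k$ acts on $\cA'$-valued forms by Kostant's formula
\[
\nabla\iota_v+\iota_v\nabla+\sqrt{-1}\,(\mu,\xi).
\]
Here $v$ is a vector field depending on $\xi$, and $\mu:Y\to\mathfrak s$ is the $K$-equivariant moment map. For harmonic $\phi$ and $\psi$, Stokes' theorem gives $\int\{\nabla\iota_v\phi,\psi\}=0$. By Step 1 we obtain
\begin{equation}\label{eq:toeplitz}
\int_Y\langle\xi\phi,\psi\rangle=\int_Y(\mu,\xi)\,\langle\phi,\psi\rangle .
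\end{equation}
For $q=0$ this is a form of Tuynman's formula \cite{Tuy}.

For $\delta=0$ we have $(\mu(y),\xi)=\frac1m\langle\xi s_y,s_y\rangle$, where $s_y\in H^0(Y,m\cA')$ is a unit vector orthogonal to all sections vanishing at $y$. Since $\mu(y)^+$ is again a value of $\mu$, it follows that
\begin{equation}\label{eq:mu}
(\mu(y)^+,\kappa)\le h_{\cA'}(\kappa)+O(\delta)\qquad\text{uniformly in }y.
\end{equation}

\emph{Step 3: a trace inequality.} Embed $U_\nu$ into the harmonic forms. For $y\in Y$, let $\Pi(y)\ge0$ be the operator on $U_\nu$ that represents the Hermitian form $\langle\phi(y),\psi(y)\rangle$ with respect to the $L^2$-product. Then $\int\Pi=1$, and \eqref{eq:toeplitz} says that $\int(\mu,\xi)\,\Pi=\xi$ on $U_\nu$. Put
\[
\bar\mu=\frac1{\dim U_\nu}\int_Y\mu^+\,\tr\Pi .
\]
This is an average of $\mu^+$ with respect to a probability measure.

Let $\varpi$ be a fundamental weight such that $\nu-\varpi$ is dominant, or any real central weight. Embed the $\g$-module $U_\nu$ isometrically into $U_\varpi\otimes U_{\nu-\varpi}$ as the Cartan component. For $\xi\in\mathfrak s$ let $J(\xi)$ be the compression of $\xi\otimes1$ to $U_\nu$. The largest eigenvalue of $\xi$ on $U_\varpi$ is $(\varpi,\xi^+)$, so $J(\xi)\le(\varpi,\xi^+)$.

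Let $(\xi_b)$ be an orthonormal basis of $\mathfrak s$. On the Cartan component, the operator $\sum_b(\xi_b\otimes1)(\xi_b\otimes1+1\otimes\xi_b)$ is the scalar
\[
(\varpi,\varpi+2\rho)+(\varpi,\nu-\varpi)=(\varpi,\nu+2\rho).
\]
Taking traces on $U_\nu$ we find
\[
(\varpi,\nu+2\rho)\dim U_\nu=\sum_b\tr\big(J(\xi_b)\,\xi_b\big)=\int_Y\tr\big(J(\mu)\,\Pi\big)\le(\varpi,\bar\mu)\dim U_\nu .
\]
Every $\kappa$ as in the statement is a non-negative combination of such weights $\varpi$. Hence $(\kappa,\nu+2\rho)\le(\kappa,\bar\mu)$. Now apply \eqref{eq:mu} and let $\delta\to0$.
\end{proof}

On a toroidal variety the shift by $2\rho$ absorbs the contribution of $\det\cT$.

\begin{corollary}\label{cor:bound}
Let $Y$ be smooth, projective and toroidal, and let $\cN$ be a globally generated linearized line bundle. Suppose that $U_\nu$ occurs in $H^q(Y,\bigwedge^q\cT\otimes\cN)$. Then the weights of any cocharacter of $G$ on $U_\nu$ are at most its largest weight on $H^0(Y,\cN)$.
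\end{corollary}
\begin{proof}
It suffices to show that $(\nu,\kappa)\le h_\cN(\kappa)$ for dominant $\kappa$. The average of $\kappa$ under the stabilizer of $\nu$ is again dominant. Passing to it leaves $(\nu,\kappa)$ unchanged and does not increase $h_\cN(\kappa)$. So we may assume that $\kappa$ is fixed by this stabilizer.

We have $\bigwedge^q\cT\otimes\cN=\Omega^{d-q}_Y(\log D)\otimes\det\cT\otimes\cN$. Lemma \ref{lem:ample} and Proposition \ref{prop:bound} give
\[
(\nu+2\rho,\kappa)\le h_{\det\cT}(\kappa)+h_\cN(\kappa)+\varepsilon h_\Gamma(\kappa)
\]
for all small rational $\varepsilon>0$. At a $T$-fixed point, the fibre of $\cT$ is a quotient of the $T$-module $\g$. Hence $h_{\det\cT}(\kappa)\le(2\rho,\kappa)$, and the claim follows as $\varepsilon\to0$.
\end{proof}

\subsection{Local cohomology along the orbits}

Consider a spherical homogeneous space with a complete toroidal embedding. It is called \emph{wavefront} \cite[Section 2.1]{SV} if every rational vector in the support of the fan of $S$ is the image of a dominant rational cocharacter of $T$. Up to sign, this support is the valuation cone. Symmetric spaces are affine and wavefront (loc.\ cit.). In particular, so are tori and reductive groups with their two-sided action.

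\begin{definition}\label{def:wf}
A projective toroidal variety is of \emph{wavefront type} if its open orbit has the form $G\times_QO'$. Here $Q\subset G$ is a parabolic subgroup, its unipotent radical $Q^u$ acts trivially on $O'$, and $O'$ is an affine wavefront spherical homogeneous space under a Levi subgroup $G'$ of $Q$.
\end{definition}

We allow $Q=G$, and $O'$ may be a point. Symmetric spaces $O'$ give the horosymmetric spaces of \cite{Del}.

\begin{lemma}\label{lem:cochar}
Let $Y$ be smooth and of wavefront type. One can enlarge $G$ by a central torus, without changing its orbits on $Y$, so that every orbit contains a point $y$ with a cocharacter $\kappa$ of $G_y$ having the following properties.
\begin{enumerate}
\item The weights of $\kappa$ are $\ge0$ on $T_yY$, and $>0$ on the normal space to the orbit.
\item The weights of $\kappa$ are $\le0$ on $\g_y$. If the orbit is open, they are $<0$ on the Lie algebra of the unipotent radical of $G_y$.
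\end{enumerate}
\end{lemma}
\begin{proof}
First let $Q=G$. The open orbit is affine, so its stabilizers are reductive, and we take $\kappa=0$. Any other orbit corresponds to a cone of the fan and contains a point $y\in S$. Choose a dominant cocharacter $\kappa$ whose image lies in the relative interior of this cone. After summing over the Weyl group of $L$, we may assume that $\kappa$ is central in $L$. Then $\kappa$ fixes $y$, and the decomposition $T_yY=\mathfrak p^u\oplus T_yS$ gives the first property. The positive weight spaces of $\g$ lie in $\mathfrak p^u$, and $\mathfrak p^u\cap\g_y=0$. This gives the second.

In general, the map from the open orbit to $G/Q$ extends to $Y$, because its locus of indeterminacy is $G$-stable and contained in the union of the colors. So $Y=G\times_QY'$. The logarithmic tangent bundle of $Y'$ is generated by $\g'$, which means that $Y'$ is toroidal \cite[Section 30]{Tim}. Let the connected centre $C$ of $G'$ act by $c\cdot[g,y]=[g,c^{-1}y]$, and replace $G$ by $G\times C$. The stabilizer of $y\in Y'$ becomes $Q^u\rtimes(G'_y\times C)$.

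Choose a cocharacter $\kappa_Q$ of $C$ with negative weights on $\mathfrak q^u$. Then $(\kappa_Q,\kappa_Q)$ acts trivially on $Y'$ and with positive weights on $\g/\mathfrak q$. If $\kappa'$ is a cocharacter as required for $y\in Y'$, then $(\kappa'+r\kappa_Q,r\kappa_Q)$ has both properties for $r\gg0$.
\end{proof}

We conclude with a weight argument in local cohomology, of the kind used in \cite{Tel}.

\begin{theorem}\label{thm:van}
Let $Y$ be a smooth projective toroidal variety of wavefront type, and let $\cN$ be a globally generated line bundle on $Y$. Then $H^q(Y,\bigwedge^q\cT\otimes\cN)=0$ for all $q\ge1$.
\end{theorem}
\begin{proof}
Enlarge $G$ as in Lemma \ref{lem:cochar}, and pass to a finite cover for which $\cN$ is linearized. Put $\cE=\bigwedge^q\cT\otimes\cN$, and suppose that $U_\nu$ occurs in $H^q(Y,\cE)$. There are only finitely many orbits. Hence $U_\nu$ occurs in the local cohomology group $H^q_{G\cdot y}(\cE)$ of one of them. Let $y$ and $\kappa$ be as in the lemma, and put $H=G_y$.

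We claim that $\kappa$ has non-negative weights on $U_\nu^*\otimes\cE_y$. The space $H^0(Y,\cN)$ embeds into the completed stalk of $\cN$ at $y$, and $\kappa$ has weights $\le0$ on $T_y^*Y$. So no weight on $H^0(Y,\cN)$ exceeds the weight of the fibre $\cN_y$. By Corollary \ref{cor:bound}, the weights on $U_\nu^*\otimes\cN_y$ are therefore $\ge0$. The fibre $\cT_y$ is an extension of $T_y(G\cdot y)$ by a trivial representation, so its weights are $\ge0$ as well. This proves the claim.

Let $c$ be the codimension of the orbit and $\mathfrak n$ its normal space at $y$. The only non-zero local cohomology sheaf is $\mathcal H^c_{G\cdot y}(\cE)$. It has an exhaustive $G$-stable filtration whose quotients are the homogeneous bundles with fibres
\[
A_r=\cE_y\otimes\det\mathfrak n\otimes\operatorname{Sym}^r\mathfrak n,\qquad r\ge0 .
\]
Thus $U_\nu$ occurs in the cohomology of degree $q-c$ of one of these bundles. Let $\mathfrak u$ be the Lie algebra of the unipotent radical $H^u$. By Frobenius reciprocity, the multiplicity space is
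\[
H^{q-c}(H,U_\nu^*\otimes A_r)=H^{q-c}(\mathfrak u,U_\nu^*\otimes A_r)^{H/H^u}.
\]
It is a subquotient of the $\kappa$-invariant part of $\bigwedge^{q-c}\mathfrak u^*\otimes U^*_\nu\otimes A_r$.

The weights on $\mathfrak u^*$, on $\mathfrak n$ and on $U_\nu^*\otimes\cE_y$ are all non-negative. If $c>0$, then $\det\mathfrak n$ has positive weight. If $c=0$, then all weights on $\bigwedge^q\mathfrak u^*$ are positive, as $q\ge1$. In both cases there are no invariants, which is a contradiction.
\end{proof}

\section{Integral transforms of twisted volume forms}\label{sec:int}

We return to the tautological system and write $M=\Gamma(V,\cM^\beta_X)$. The Euler operator $\theta=\sum\lambda_i\partial_{\lambda_i}$ acts semisimply on $M$, with eigenvalues in $\beta_0+\Z$. We call the eigenvalue of an eigenvector its \emph{degree}.

In the first two subsections we construct a Hodge filtration on $M$ and find its generators. There we assume that $\beta\in\fP_X$ and $\beta_0<0$, and we let $k_0\le0$ be the smallest integer greater than $\beta_0$. The third subsection provides the necessary conditions.

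\subsection{A logarithmic de Rham complex}

Let $f=\sum\lambda_iw_i$, and let $Z\subset Y\times V$ be its divisor. We keep the notation $D_i$, $E$ and $\cT$ for the pull-backs to $Y\times V$. Since $Z$ is smooth over $Y$, the divisor $D+Z$ has simple normal crossings. On its complement $U$ we have the multivalued relative volume form
\[
\eta=f^{\beta_0}\,\iota_{e_W}\omega_\beta .
\]
Write $\cO_U\eta=\Omega^d_{U/V}\otimes\cK_U$, where $\cK_U$ is a flat line bundle with regular singularities. Its exponents along $D+Z$ are real by Lemma \ref{lem:exp}. The variety $Y$ is rational, hence simply connected, so $H_1(U,\Z)$ is generated by loops around these divisors. Therefore $\cK_U$ is unitary, and it is Hodge for the trivial filtration.

Extend $\cK_U$ by $j_+$ across $Z$ and across the $D_i$ with $a_i=0$, and then by $j_\dag$ across the other $D_i$. We obtain a Hodge module $\cK$ on $Y\times V$. Locally it is an external product of structure sheaves and of the modules in (H4), with $a=a_i-e_i$ along $D_i$ and $a=\beta_0-k_0+1$ along $Z$. We index its filtration so that the first non-zero step is $F_{k_0}$. Then
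\[
\Omega^d_{Y\times V/V}\otimes F_{k_0}\cK=\cO(E+k_0Z)\,\eta .
\]
The relative de Rham complex $\DR_{Y\times V/V}\cK$ has the term $\Omega^{d-i}_{Y\times V/V}\otimes\cK$ in degree $-i$. We filter it by $\Omega^{d-i}_{Y\times V/V}\otimes F_{p-i}\cK$.

Contraction turns the sheaves $\cC^{-i}=\bigwedge^i\cT\otimes\cO(E)(*Z)\,\eta$ into a complex of relative differential forms. We filter it by pole order:
\[
F_p\cC^{-i}=\begin{cases}\bigwedge^i\cT\otimes\cO\big(E+(p-i)Z\big)\,\eta&\text{if }p-i\ge k_0,\\0&\text{otherwise.}\end{cases}
\]
The inclusions $\cC^0\subset\Omega^d_{Y\times V/V}\otimes\cK$ and $\cT\subset\cT_Y$ define a $\cD_V$-linear morphism $\cC^\bullet\to\DR_{Y\times V/V}\cK$.

\begin{lemma}\label{lem:qis}
This morphism is a filtered quasi-isomorphism.
\end{lemma}
\begin{proof}
Take local coordinates $z_1,\dots,z_d$ on $Y$ with $D=\{z_1\cdots z_s=0\}$, and a local equation $t$ of $Z$. Together with $n$ of the $\lambda_j$ they form coordinates on $Y\times V$. Let $\zeta'_i$ and $\tau$ be the symbols of $\partial_{z_i}$ and $\partial_t$ in these coordinates. The derivative in $z_i$ at fixed $\lambda$ has symbol $\zeta_i=\zeta_i'+(\partial t/\partial z_i)\tau$.

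By the local product description, $\gr^F\cC^0=\cO[\tau]/(t\tau)$ and
\[
\gr^F\cK=(\gr^F\cC^0)[\zeta_1,\dots,\zeta_d]\big/(z_1\zeta'_1,\dots,z_s\zeta_s',\zeta'_{s+1},\dots,\zeta'_d).
\]
The $d$ relations form a regular sequence. Their Koszul complex is the graded complex of the logarithmic Spencer complex $\cC^\bullet\otimes_\cO\cD_{Y\times V/V}$. Hence the latter is a filtered resolution of the right module $\Omega^d_{Y\times V/V}\otimes\cK$ by induced modules. Applying the relative de Rham functor gives the assertion.
\end{proof}

\subsection{Computation of the direct image}

The identification of $\cD$-modules in the next proposition uses Lie algebra coinvariants, in the manner of \cite{HLZ}.

\begin{proposition}\label{prop:image}
The zeroth direct image of $\cK$ on $V$ is isomorphic to $\cM^\beta_X$. The steps of the resulting Hodge filtration $F^H_\bullet M$ are graded, and
\begin{equation}\label{eq:gens}
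F^H_pM\Big/\sum_i\lambda_iF_p^HM\ \cong\ \bigoplus_{q=0}^{p-k_0}H^q\big(\bX,\textstyle\bigwedge^q\cT\otimes\cL^{p-q}\big).
\end{equation}
The $q$-th summand has degree $\beta_0-(p-q)<0$. Moreover $F_p^{ord}M\subset F^H_pM$, with equality if and only if the summands with $q\ge1$ vanish.
\end{proposition}
\begin{proof}
Let $R=\bigoplus R_k$ be the coordinate ring of $X$. By normality $R_k=H^0(\bX,\cL^k)$. The open subset $\overline U=\{f\ne0\}$ of $\bX\times V$ is affine, with $\cO(\overline U)=\bigcup_kR_k[\lambda]f^{-k}$. By Lemma \ref{lem:exp} we have $R\Gamma(\cC^{-i})=\Gamma(\overline U,\bigwedge^i\cT)\eta$. So $\mathbb H^j(\cC^\bullet)=0$ for $j>0$. Since $\g$ generates $\cT$ and $d(g\,\iota_\xi\eta)=\Lie_\xi(g\eta)$, we also get
\[
\mathbb H^0(\cC^\bullet)=\cO(\overline U)\eta\Big/\sum_{\xi\in\g}\Lie_\xi\big(\cO(\overline U)\eta\big).
\]
By Lemma \ref{lem:qis}, this is the module of sections of the direct image.

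On the other hand $D_V/D_VI_X=R[\lambda]$, where $\partial_{\lambda_i}$ acts as $\partial/\partial\lambda_i+w_i$. Right multiplication by $E_\xi-\beta(\xi)$ becomes the operator $\delta_\xi=\xi_W+\xi_W(f)-\beta(\xi)$. Thus $M=R[\lambda]/\sum_\xi\delta_\xi R[\lambda]$. Define
\[
\Phi:R[\lambda]\to\cO(\overline U)\eta,\qquad\Phi(g)=\beta_0(\beta_0-1)\cdots(\beta_0-k+1)\,gf^{-k}\eta\quad\text{for }g\in R_k[\lambda].
\]
Differentiation shows that $\Phi$ is $D_V$-linear and that $\Phi\circ\delta_\xi=\Lie_\xi\circ\Phi$. The coefficients are non-zero because $\beta_0<0$. So $\Phi$ is surjective, and it is injective on each $R_k[\lambda]$.

For $g\in R_k[\lambda]$ we have $\delta_eg=(k-\beta_0)g+fg$, and $\Phi$ kills this element. Modulo such elements, every element of $R[\lambda]$ lies in a single $R_k[\lambda]$. Hence $\ker\Phi=\delta_eR[\lambda]$, and $\Phi$ induces an isomorphism $M\cong\mathbb H^0(\cC^\bullet)$. It carries $F_p^{ord}M$ onto the image of $R_p[\lambda]f^{-p}\eta=H^0(F_p\cC^0)$.

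By (H1) and Lemma \ref{lem:qis}, we have $F_p^HM=\mathbb H^0(F_p\cC^\bullet)$, and $\mathbb H^j(F_p\cC^\bullet)=0$ for $j>0$. The complex $F_p\cC^\bullet$ is $\cO_V$-linear and has flat terms. So its top hypercohomology commutes with restriction to $\lambda=0$. The terms are $(\bigwedge^q\cT\otimes\cO(E)\otimes\pi^*\cL^{p-q})\boxtimes\cO_V$, with generators in degree $\beta_0-(p-q)$. The differential preserves degrees, so it is linear in $\lambda$ and vanishes at $\lambda=0$. Together with Lemma \ref{lem:exp} this proves \eqref{eq:gens}.

Finally, $F^{ord}_pM$ is generated by the image of $R_pf^{-p}\eta$, which lifts the summand $q=0$. The last assertion follows from the graded Nakayama lemma.
\end{proof}

With the usual normalization of direct images, the Hodge filtration is $F^H_{\bullet+d+k_0}$. For $-1\le\beta_0<0$ we have $k_0=0$, and this is the shift by $d$ in \cite{RS}.

\subsection{$V$-filtration and necessary conditions}

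We now consider an arbitrary Hodge filtration on $M$. For rational Hodge modules the following two lemmas are consequences of \cite[Theorems 1.1 and 1.4]{CD}. We give proofs that apply to all parameters.

\begin{lemma}\label{lem:neg}
Suppose that $\beta_0$ is real, that $(M,F)$ is Hodge and that each $F_pM$ is graded. Let $m\in M$ be homogeneous of degree $\chi<0$. If $\partial_{\lambda_i}m\in F_{p+1}M$ for all $i$, then $m\in F_pM$.
\end{lemma}
\begin{proof}
Otherwise $m$ has a non-zero class $\bar m\in\gr^FM$ that is killed by the symbols of all vector fields. Since $\gr^FM$ is Cohen--Macaulay, $\bar m$ is not a torsion element over $\cO_V$. It is a section of the lowest cohomology sheaf $\mathcal H^{-n-1}\gr^F\DR(M)$.

Let $b:\widetilde V\to V$ be the blow-up of the origin, and let $\widetilde M$ be the $+$-extension of $M|_{V\setminus0}$ to $\widetilde V$. Apply $\gr^F\DR$ to the adjunction morphism $M\to b_+\widetilde M$. By (H1), the restriction of $\bar m$ to $V\setminus0$ extends to a section of $\gr^F\widetilde M$ that is again killed by all symbols.

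Work in the chart with coordinates $t=\lambda_0$ and $\lambda_i/\lambda_0$, where $\theta=t\partial_t$. There $\widetilde M=\bigoplus_{c\in\chi+\Z}t^{c-\chi}M'$, where $M'$ is the part of degree $\chi$ of $M[\lambda_0^{-1}]$. Give $M'$ the filtration induced from $\{t\neq0\}$. The submodule $V^0\widetilde M$ is the sum of the terms with $c\ge-1$. By (H4), the part of degree $c$ of $F_p\widetilde M$ is
\[
t^{c-\chi}F_{p-r(c)}M',\qquad r(c)=\max(0,\lceil-1-c\rceil).
\]
For $c<0$ we have $r(c-1)=r(c)+1$, so the symbol of $\partial_t$ is injective in degree $c$. Therefore $\bar m$ vanishes on $\{\lambda_0\ne0\}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $\beta\in\fP_X$ with $\beta_0<0$. Then $F^H_pM$ is generated over $\C[\lambda]$ by the homogeneous elements $m$ of negative degree such that $\partial_\lambda^bm\in F^{ord}_{p+|b|}M$ for all multi-indices $b$ with $|b|\gg0$. If $(M,F^{ord})$ is Hodge, then $F^{ord}=F^H$.
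\end{corollary}
\begin{proof}
By Proposition \ref{prop:image}, the module $F_p^HM$ is generated in negative degrees. By the same proposition and Serre vanishing, $F^H_pM=F_p^{ord}M$ for $p\gg0$. Repeated application of Lemma \ref{lem:neg} to $F^H$ gives the first statement. If $F^{ord}$ is Hodge, the lemma applied to $F^{ord}$ shows that these generators lie in $F_p^{ord}M$.
\end{proof}

For the rest of this subsection $\beta$ is any parameter satisfying (A2). Let $\check M$ be the Fourier--Laplace transform of $M$, that is, $M$ with the operators $w_i=\partial_{\lambda_i}$ and $\partial_{w_i}=-\lambda_i$. It is a cyclic $D_W$-module and has its own order filtration $\check F$. Put $W_0=\{w_0=1\}\subset W$, and give $\check M|_{W_0}=\check M/(w_0-1)\check M$ the image filtration.

\begin{lemma}\label{lem:FL}
If $(M,F^{ord})$ is Hodge, then so is $(\check M|_{W_0},\check F)$.
\end{lemma}
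\begin{proof}
Let $x_i=w_i|_{W_0}$ for $i=1,\dots,n$. The module $N=M[x]$ on $V\times W_0$ is Hodge for the filtration $F_p^{ord}M[x]$. We grade it by setting $\deg x_i=0$. We use the coordinates $t=\lambda_0+\sum x_i\lambda_i$, $\lambda_1,\dots,\lambda_n$ and $x$. The derivatives with respect to $t$ and $\lambda_i$ are then $\partial_t=w_0$ and $\partial_i=w_i-x_iw_0$. They satisfy
\begin{equation}\label{eq:euler}
\partial_tt+\sum_{i=1}^n\partial_i\lambda_i=\theta+n+1 .
\end{equation}

Put $\overline N=N/\sum\partial_iN$. Fix $\chi\in\beta_0-\mathbb N$ such that $\alpha=\chi+n+1$ has negative real part. By \eqref{eq:euler}, the map $w_0:\overline N_{\chi-j}\to\overline N_{\chi-j-1}$ is bijective for all $j\ge0$. Hence
\[
\overline N_\chi\cong\overline N/(w_0-1)\overline N=\check M|_{W_0}
\]
as $D_{W_0}$-modules. The space $F_p^{ord}M_\chi$ is spanned by the classes of the $w^b\lambda^c$ with $|b|\le p$ and $|c|=|b|+\chi-\beta_0$. So the image of $F_pN_\chi$ is $\check F_{p+\chi-\beta_0}$. We may assume that $\overline N_\chi\neq0$.

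Consider the $V$-filtration of $N$ along $t=0$. It is graded, since $\theta\in V^0D$. The module $V^1N$ is finitely generated over $V^0D$, and all generators of this ring other than the $\partial_i$ have degree $\ge0$. So the degrees occurring in the image of $V^1N$ in $\overline N$ are bounded below. As $V^{1+r}N=t^rV^1N$, the image of $V^aN_\chi$ in $\overline N_\chi$ is zero for $a\gg0$. The operator $\partial_tt-\alpha$ is zero on $\overline N_\chi$ and invertible on $\gr_V^aN$ for $a\ne\alpha$. It follows that $\alpha$ is real and that $V^{>\alpha}N_\chi$ maps to zero in $\overline N_\chi$.

The hypersurface $\{t=0\}$ is non-characteristic for $N$ outside $\{0\}\times W_0$. So for $a<1$ the module $\gr^a_VN$ is supported on $\{\lambda_1=\dots=\lambda_n=0\}$. By Kashiwara's equivalence, $\sum\partial_i\lambda_i$ acts on it semisimply with eigenvalues in $-\mathbb N$, and its kernel maps isomorphically onto the quotient by the images of the $\partial_i$. By \eqref{eq:euler}, we get $\gr_V^aN_{\chi'}=0$ whenever $a<\min(1,\chi'+n+1)$. Thus $N_\chi\subset V^\alpha N$ and $N_{\chi+1}\subset V^{>\alpha}N$.

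Combining the last two paragraphs, we obtain
\[
\overline N_\chi=\gr^\alpha_VN_\chi=\gr_V^\alpha N\Big/\sum\partial_i\gr_V^\alpha N ,
\]
compatibly with the induced filtrations. The last module is Hodge by (H2) and (H3).
\end{proof}

\begin{proposition}\label{prop:nec}
If $(M,F^{ord})$ is Hodge, then $\beta\in\fP_X$.
\end{proposition}
\begin{proof}
Fix $j$ and put $a=a_j(\beta)$. We may assume that $w_0$ does not vanish on $X_j$. Near a general point of $X_j\cap W_0$ choose analytic coordinates $w_0,z_1,\dots,z_d,y_1,\dots,y_{n-d}$ on $W$. We take $z$ and $y$ homogeneous of degree zero, with $X=\{y=0\}$ and $X_j=\{y=z_1=0\}$. Up to a unit, $\omega_\beta=w_0^{-\beta_0-1}z_1^{a-1}dw_0\wedge dz$.

In the right module associated with $\check M$, the defining relations say that the generator is killed by $I_X$ and transforms under $\g$ like $\omega_\beta$. The Lie algebra $\g$ generates the vector fields on $X$ tangent to $X_j$. So after multiplying the generator by a unit, the relations of $\check M$ become
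\[
y_1,\dots,y_{n-d},\qquad\partial_{w_0}w_0+\beta_0,\qquad\partial_{z_1}z_1-a,\qquad\partial_{z_2},\dots,\partial_{z_d}.
\]
By Lemma \ref{lem:FL} and (H3), the module $\cD/\cD(\partial_{z_1}z_1-a,\partial_{z_2},\dots,\partial_{z_d})$ with its order filtration is Hodge near $z=0$.

Let $g$ be its generator, so that $F_{-1}=0$ and $F_0=\cO g$. We apply (H2) along $z_1=0$. The number $a$ is real, and $g$ has a non-zero class in $\gr_V^a$. If $a<0$, then $F_0\gr_V^a=\partial_{z_1}F_{-1}\gr_V^{a+1}=0$, which is false. If $a>1$, then $g\in z_1F_0$, contradicting Nakayama's lemma. Hence $0\le a\le1$.
\end{proof}

\subsection{Statement and proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $X$ and $\beta$ satisfy (A1) and (A2).
\begin{enumerate}
\item The filtered module $(\cM^\beta_X,F^{ord}_\bullet)$ underlies a complex mixed Hodge module if and only if $\beta\in\fP_X$ and
\begin{equation}\label{eq:cond}
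H^q\big(\bX,\textstyle\bigwedge^q\cT\otimes\cL^k\big)=0\qquad\text{for all }q\ge1\text{ and all integers }k>\beta_0 .
\end{equation}
\item If $G$ acts on $X$ through a torus, then \eqref{eq:cond} holds for all $\beta\in\fP_X$.
\item If $\bX$ is of wavefront type, then \eqref{eq:cond} holds whenever $\beta_0\ge-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
3. Only integers $k\ge0$ occur. Apply Theorem \ref{thm:van} to $\cN=\pi^*\cL^k$, and use $R\pi_*\cO_Y=\cO_{\bX}$.

2. The bundle $\cT$ is trivial. By \cite[Section 9.2]{CLS}, a group $H^q(\bX,\cL^k)$ with $q\ge1$ can be non-zero only if $q=d$ and the weight cone has an interior lattice point $m$ of degree $-k$. In that case $\langle n_j,m+\beta\rangle\ge1-a_j(\beta)\ge0$ for all $j$. So $m+\beta$ lies in the cone, and its degree $\beta_0-k$ is non-negative. This is impossible for $k>\beta_0$.

1. By Proposition \ref{prop:nec} we may assume that $\beta\in\fP_X$. Suppose first that $\beta_0<0$. By Corollary \ref{cor:sat}, the order filtration is Hodge if and only if it equals $F^H$. By Proposition \ref{prop:image}, this is equivalent to \eqref{eq:cond}.

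If $\beta_0=0$, then by Lemma \ref{lem:exp} our module is a normal homogeneous GKZ-system with parameter $0$, pulled back from the dual of the linear span of $X$. Its order filtration is Hodge by \cite[Theorem 5.35]{RS}, and \eqref{eq:cond} holds by part 2.
\end{proof}

\subsection{Calabi--Yau hypersurfaces and reductive groups}

We finish with two special cases. If $\bX$ is smooth and $\cL=\omega_{\bX}^{-1}$, then $X\setminus0$ carries a canonical volume form of degree one, without zeros or poles. The corresponding system is satisfied by the periods of anticanonical hypersurfaces \cite{LY}. Its parameter has $\beta_0=-1$ and $a_j(\beta)=1$ for all $j$, so Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $\bX$ be a smooth toroidal Fano variety of wavefront type with a projectively normal anticanonical embedding. Then the tautological system of its Calabi--Yau hypersurfaces underlies a complex mixed Hodge module whose Hodge filtration is $F^{ord}_{\bullet+d}$.
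\end{corollary}

Next let $\bX$ be the wonderful compactification of an adjoint semisimple group $G_0$, with simple roots $\alpha_1,\dots,\alpha_l$ and half-sum of positive roots $\rho_0$. Embed $\bX$ by the complete linear system of a regular dominant weight $\mu$. The cone is normal by \cite{CM}. Let $G=\widetilde G_0\times\widetilde G_0\times\C^*$, where $\widetilde G_0$ is the simply connected cover. The open orbit $O$ is a reductive group, (A2) holds for every $\beta_0$, and $\cM^\beta_X$ is a hypergeometric system in the sense of Kapranov.

The Picard group of $\bX$ is the weight lattice. In it the boundary divisors have the classes $\alpha_j$, and $c_1(\cT)=2\rho_0$. So \eqref{eq:class} reads $-\beta_0\mu=2\rho_0+\sum a_j(\beta)\alpha_j$, and we obtain the following.

\begin{corollary}
Suppose that $\operatorname{Re}\beta_0\ge-1$. The order filtration on this system is a Hodge filtration if and only if
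\[
-\beta_0\,\mu-2\rho_0\ \in\ \sum_{j=1}^l\,[0,1]\,\alpha_j .
\]
\end{corollary}

\begin{thebibliography}{GRSSW22}
\bibitem[Bai57]{Bai} W.~L.~Baily, \emph{On the imbedding of V-manifolds in projective space}, Amer. J. Math. 79 (1957).
\bibitem[Bri09]{Bri} M.~Brion, \emph{Vanishing theorems for Dolbeault cohomology of log homogeneous varieties}, Tohoku Math. J. 61 (2009).
\bibitem[CD23]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. 29 (2023).
\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[CM04]{CM} R.~Chiriv\`\i{} and A.~Maffei, \emph{Projective normality of complete symmetric varieties}, Duke Math. J. 122 (2004).
\bibitem[Del20]{Del} T.~Delcroix, \emph{K\"ahler geometry of horosymmetric varieties, and application to Mabuchi's K-energy functional}, J. Reine Angew. Math. 763 (2020).
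\bibitem[FL24]{FL} L.~Fu and X.~Li, \emph{Hypergeometric $\cD$-modules and exponential sums for reductive groups}, arXiv:2411.11215.
\bibitem[GKZ89]{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989).
\bibitem[GRSSW22]{GRSSW} P.~G\"orlach, T.~Reichelt, C.~Sevenheck, A.~Steiner and U.~Walther, \emph{Tautological systems, homogeneous spaces and the holonomic rank problem}, arXiv:2211.05356.
\bibitem[GRSW26]{GRSW} P.~G\"orlach, T.~Reichelt, C.~Sevenheck and U.~Walther, \emph{Tautological systems and local cohomology}, arXiv:2607.14602.
\bibitem[HLZ16]{HLZ} A.~Huang, B.~Lian and X.~Zhu, \emph{Period integrals and the Riemann--Hilbert correspondence}, J. Differential Geom. 104 (2016).
\bibitem[Hot98]{Hot} R.~Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.
\bibitem[Kap98]{Kap} M.~Kapranov, \emph{Hypergeometric functions on reductive groups}, in: Integrable systems and algebraic geometry, World Scientific, 1998.
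\bibitem[Kno94]{Kno} F.~Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. 140 (1994).
\bibitem[LY13]{LY} B.~Lian and S.-T.~Yau, \emph{Period integrals of CY and general type complete intersections}, Invent. Math. 191 (2013).
\bibitem[Rei14]{Rei} T.~Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules}, Compos. Math. 150 (2014).
\bibitem[RS20]{RS} T.~Reichelt and C.~Sevenheck, \emph{Hypergeometric Hodge modules}, Algebr. Geom. 7 (2020).
\bibitem[Sai88]{Sa88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[Sai90]{Sa90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sai22]{TSa} T.~Saito, \emph{The Hodge filtration of a monodromic mixed Hodge module and the irregular Hodge filtration}, arXiv:2204.13381.
\bibitem[Sno86]{Sno} D.~Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. 276 (1986).
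\bibitem[SV17]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[Tel00]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[Tim11]{Tim} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\bibitem[Tuy87]{Tuy} G.~M.~Tuynman, \emph{Quantization: towards a comparison between methods}, J. Math. Phys. 28 (1987).
\end{thebibliography}
\end{document}
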